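\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{mydefn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]

\newcommand{\CLL}{\ensuremath{\mathrm{CLL}_R}}
\newcommand{\RS}{\sqsubseteq_{RS}}
\newcommand{\wk}[1]{\stackrel{#1}{\Longrightarrow}_F\!|\,}
\newcommand{\I}{\mathcal I}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\act}{\mathrm{act}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Reach}{\mathrm{Reach}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\Sel}{\mathrm{Sel}}

\title{On the Temporal Expressive Power of Recursion Over Logic LTS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Logic labelled transition systems (LLTSs) allow a temporal formula to be used as a process, so that satisfying the formula means refining the process. The known embeddings cover safety properties. This paper determines exactly how far such embeddings can go. Over finitely branching implementations, a sentence of the modal $\mu$-calculus is expressed by a process of the recursive calculus \CLL{} iff it is expressed by an arbitrary countable LLTS, iff it is equivalent to a $\nu\mu$-formula built from ready-set tests and box modalities. Thus \CLL{} already expresses liveness properties such as \emph{until} and \emph{infinitely often}, and no extension with countable state spaces expresses any further sentence. The criterion is decidable, and the process can be computed. The proof also shows that a regular tree language accepted by a B\"uchi automaton with countably many states is accepted by one with finitely many.
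\end{abstract}

\section{Introduction}

A process algebra describes a system by its construction and compares descriptions by refinement. A temporal logic describes a system by its properties. Theories of heterogeneous specification seek a single language for both. Their basic step is to turn a formula $\varphi$ into a process whose refinements are exactly the models of $\varphi$. The reach of such a theory is therefore measured by the formulas for which this step is possible.

Cleaveland and L\"uttgen (2000) treat linear-time formulas by adding B\"uchi acceptance to transition systems, but their preorder is not a precongruence. L\"uttgen and Vogler (2007, 2010) obtain a compositional theory from Logic LTSs and ready simulation. Their model has no acceptance condition, and the logic that they embed in it, with the modalities \emph{always} and \emph{unless}, is a logic of safety properties (L\"uttgen and Vogler 2011). Zhang, Zhu and Zhang (2015) add recursion, obtaining the calculus \CLL, and prove that ready simulation is a precongruence for it. They name the integration of temporal operators and of hiding as further goals. The safety logic has since been treated equationally (Zhu \emph{et al.}\ 2013) and encoded in \CLL{} (Zhang \emph{et al.}\ 2014).

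This leaves the underlying question open. \emph{Which temporal properties are processes, and would further operators yield more?} Boudol and Larsen (1992) answer a question of this kind for Hennessy--Milner logic and modal transition systems. We answer it for LLTSs and the whole modal $\mu$-calculus.

An \emph{implementation} is a state of an ordinary finitely branching LTS, which may be nondeterministic and infinite. A \emph{recurrence formula} is a greatest fixed point of a least fixed point, built from $\wedge$, $\vee$, box modalities and tests on the ready set. Our main result, Theorem~\ref{T:MAIN}, shows that the following are equivalent for every sentence $\varphi$:
\begin{itemize}
\item the implementations satisfying $\varphi$ are those refining some \CLL{} process;
\item they are those refining some state of a countable LLTS;
\item they are those satisfying some recurrence formula.
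\end{itemize}
The same holds for the more general problem of finding a specification between two sentences, and the conditions are decidable.

The passage from formulas to processes uses weakly guarded recursion to guess a number. It adapts the treatment of fairness by random assignment (Apt and Olderog 1983). The converse is the main part of the work. A countable LLTS need not be computable, and it may justify the least fixed points of $\varphi$ by arbitrarily large countable ordinals. All of this has to be replaced by a finite object. A topological bound is not enough, since some analytic regular tree languages have no B\"uchi automaton (Hummel \emph{et al.}\ 2009).

The closest earlier results concern one ordinal rank at a time. Niwi\'nski, Parys and Skrzypczak (2026) prove that the ranks needed for a well-founded witness of an MSO formula are either bounded below $\omega^2$ or unbounded in $\omega_1$. Skrzypczak and Walukiewicz (2016) prove a related dichotomy for B\"uchi languages. In our problem there are several nested ranks, and each may be renewed infinitely often along a path. The new tool for this situation is an online selection theorem for paths in graphs of bounded width (Theorem~\ref{T:SEL}).

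Section~2 collects the background. Section~3 encodes recurrence formulas in \CLL. Section~4 extracts from a countable LLTS a possibly irregular set of words, called a monitor. Section~5 proves the selection theorem, and Section~6 uses it to replace any monitor by finitely many bounded counters. Section~7 draws the consequences and Section~8 concludes.

\section{Preliminaries}

\subsection{Logic LTS and the calculus \CLL}

An LLTS is an LTS over $Act\cup\{\tau\}$ with a set $F$ of \emph{inconsistent} states, subject to two closure conditions on $F$ (L\"uttgen and Vogler 2010). The \emph{ready set} $\I(p)$ consists of the labels of the transitions leaving $p$. A state is \emph{stable} if $\tau\notin\I(p)$. As usual LLTSs are $\tau$-pure, that is, unstable states have only $\tau$-transitions. We write $p\wk{\epsilon}q$ if $q$ is stable and is reached from $p$ by $\tau$-steps along a path that avoids $F$. The notation $p\wk{a}q$ is defined likewise, with exactly one $a$-step on the path.

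A \emph{stable ready simulation} is a relation on stable states such that, if $p$ is related to $q$ and $p\notin F$, then $q\notin F$, $\I(p)=\I(q)$, and every $p\wk{a}p'$ is matched by some $q\wk{a}q'$ with $p'$ related to $q'$. We say that $p$ \emph{refines} $q$, written $p\RS q$, if for every $p\wk{\epsilon}p'$ there is $q\wk{\epsilon}q'$ such that some stable ready simulation relates $p'$ to $q'$.

The terms of \CLL{} (Zhang \emph{et al.}\ 2015) are
\[t::=0\mid\bot\mid\alpha.t\mid t\Box t\mid t\wedge t\mid t\vee t\mid t\parallel_B t\mid X\mid\langle X|\mathcal E\rangle .\]
Here $\mathcal E$ is a finite set of equations in whose right-hand sides each recursion variable occurs only under a prefix or under $\vee$. Processes are closed terms. The process $\alpha.p$ moves by $\alpha$ to $p$, and $p\vee q$ moves by $\tau$ to $p$ and to $q$. The operators $\Box$, $\wedge$ and $\parallel_B$ let either operand take a $\tau$-step. When both operands are stable, $\Box$ is resolved by a visible step of either one, $\wedge$ synchronizes all visible steps, and $\parallel_B$ synchronizes those in $B$ and interleaves the others. The process $\langle X|\mathcal E\rangle$ has the transitions of its unfolding. The set $F$ is the least one closed under the rules below.
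\begin{itemize}
\item[(F1)] $\bot\in F$. A prefix, a choice $\Box$, a parallel composition or a conjunction is in $F$ if some operand is. A disjunction is in $F$ if both operands are, and $\langle X|\mathcal E\rangle$ is in $F$ if its unfolding is.
\item[(F2)] A stable $p\wedge q$ with $\I(p)\neq\I(q)$ is in $F$.
\item[(F3)] $p\wedge q\in F$ if, for some $\alpha\in\I(p\wedge q)$, all its $\alpha$-derivatives are in $F$.
\item[(F4)] A conjunction or a process $\langle X|\mathcal E\rangle$ is in $F$ if all stable processes that it reaches by zero or more $\tau$-steps are in $F$.
\end{itemize}
These rules define a $\tau$-pure LLTS, on which $\RS$ is a precongruence (Zhang \emph{et al.}\ 2015, Theorems 4.1, 4.2 and 6.1). Each process reaches only countably many others.

\subsection{Temporal properties, automata and games}

Fix a finite nonempty alphabet $A\subseteq Act$ and an auxiliary action $f\in Act\setminus A$. A \emph{system} is an LTS over $A$, regarded as an LLTS with no $\tau$-steps and with $F=\emptyset$. An \emph{implementation} is a state of a finitely branching system. For a state $p$ of an LLTS, $\Mod(p)$ is the class of implementations that refine $p$. For a sentence $\varphi$ of the modal $\mu$-calculus over $A$, $\Mod(\varphi)$ is the class of implementations that satisfy $\varphi$. We say that $p$ \emph{expresses} $\varphi$ if $\Mod(p)=\Mod(\varphi)$.

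\begin{mydefn}[Recurrence formula]
Let $en(a)=\langle a\rangle tt$ and $dis(a)=[a]\mathit{ff}$. A \emph{recurrence formula} is the first component of a simultaneous fixed point
\[\nu(X_1,\dots,X_n).\,\mu(Y_1,\dots,Y_n).\,(\theta_1,\dots,\theta_n),\]
where each $\theta_y$ is built by $\wedge$ and $\vee$ from $tt$, $\mathit{ff}$, $en(a)$, $dis(a)$ and the \emph{atoms} $[a]X_z$ and $[a]Y_z$.
\end{mydefn}

These formulas are the alternating B\"uchi automata that use only boxes and ready-set tests. By the usual constructions they are closed under $\wedge$, $\vee$, $[a]$ and the universal modalities \emph{always}, \emph{unless} and \emph{until}. For instance,
\[\textstyle\nu X.\mu Y.\big((en(a)\wedge\bigwedge_{b\in A}[b]X)\vee\bigwedge_{b\in A}[b]Y\big)\]
says that $a$ is enabled infinitely often on every infinite run.

A \emph{cover automaton} is a tuple $(Q,q^0,\Delta,c)$ with $Q$ finite, $\Delta(q)$ a set of subsets of $A\times Q$, and an integer \emph{colour} $c(q)\geq2$ for each state. For $T\subseteq A\times Q$, let $\act(T)$ be the set of actions occurring in $T$. A \emph{run} on a tree labels its nodes by states so that:
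\begin{itemize}
\item the root is labelled $q^0$;
\item at a node labelled $q$, the set of pairs $(a,q')$ such that some $a$-child is labelled $q'$ belongs to $\Delta(q)$;
\item on each infinite branch, the limit superior of the colours is even.
\end{itemize}
We use the following classical results, together with the game semantics of the $\mu$-calculus.
\begin{itemize}
\item[(JW)] From each sentence one can compute a cover automaton such that a state of a system satisfies the sentence iff it is bisimilar to the root of a tree carrying a run (Janin and Walukiewicz 1995).
\item[(PD)] Parity games on arbitrary graphs are determined, and each player has one positional strategy that wins from all of that player's winning positions (Emerson and Jutla 1991; Zielonka 1998).
\item[(BL)] In a game on a finite graph with an MSO-definable winning condition, one player has a finite-state winning strategy. The winner and the strategy are computable (B\"uchi and Landweber 1969).
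\end{itemize}

\section{Encoding recurrence formulas in \CLL}

This section shows that every recurrence formula is expressed by a process. We first remove alternation by the breakpoint construction of Miyano and Hayashi (1984).

A \emph{B\"uchi scheme} has finitely many control states, an initial one $g_0$, and a set of accepting ones. Each control state has a set of \emph{moves}, which are partial functions from $A$ to control states. The scheme \emph{accepts} an implementation if each node $x$ of its tree unfolding can be given a control state $g_x$ and a move $o_x$ of $g_x$ so that:
\begin{itemize}
\item the root has control state $g_0$, and $\dom(o_x)=\I(x)$ for all $x$;
\item each $a$-child of $x$ has control state $o_x(a)$;
\item each infinite branch has infinitely many nodes with accepting control states.
\end{itemize}

\begin{lemma}\label{L:MH}
From a recurrence formula $\chi$ one can compute a B\"uchi scheme that accepts exactly $\Mod(\chi)$.
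\end{lemma}
\begin{proof}
Let $R\subseteq A$. Evaluate $en$ and $dis$ according to $R$, and make all atoms with actions outside $R$ true. An \emph{$R$-clause} for an index $y$ is a set of atoms with actions in $R$ whose truth then makes $\theta_y$ true.

The control states are the pairs $(V,O)$ with $O\subseteq V\subseteq\{1,\dots,n\}$. The initial one is $(\{1\},\emptyset)$, and the accepting ones are those with $O=\emptyset$. Put $O'=O$ if $O\neq\emptyset$, and $O'=V$ otherwise. Each choice of $R$ and of $R$-clauses $\kappa_y$ $(y\in V)$ gives a move with domain $R$, which sends $a$ to $(V_a,O_a)$, where
\[V_a=\{z:[a]X_z\text{ or }[a]Y_z\text{ is in }\kappa_y\text{ for some }y\in V\},\qquad
O_a=\{z:[a]Y_z\in\kappa_y\text{ for some }y\in O'\}.\]
A choice of clauses at all nodes is a positional strategy in the evaluation game of $\chi$ on the unfolding. It is winning iff no infinite play eventually passes through $Y$-atoms only. By K\"onig's lemma, such a play exists along a branch iff $O$ is nonempty from some point of that branch onwards. The claim follows from (PD).
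\end{proof}

Fix a B\"uchi scheme. Repeatedly delete control states that have no move, together with the moves that mention them. This does not affect acceptance. If $g_0$ is deleted, nothing is accepted and the process $\bot$ serves. Otherwise consider the specification $\mathcal E$ below. Here $\sum$ is iterated $\Box$, the empty sum is $0$, and $o$ ranges over the moves of $g$.
\begin{align*}
C_g&=\textstyle\tau.\bigvee_o C_{g,o}, &
C_{g,o}&=\begin{cases}f.C_{g,o}\ \Box\ \sum_{a\in\dom(o)}a.C_{o(a)}&\text{if $g$ is accepting},\\ \sum_{a\in\dom(o)}a.C_{o(a)}&\text{otherwise},\end{cases}\\
U&=\textstyle\tau.\bigvee_{R\subseteq A}U_R, & U_R&=\textstyle\sum_{a\in R}a.U,\\
K&=\textstyle\sum_{a\in A}a.(0\vee W), & W&=\textstyle f.W\ \Box\ \sum_{a\in A}a.M,\\
M&=K\vee W\vee(K\parallel_\emptyset M).
\end{align*}
We write each variable $X$ for the process $\langle X|\mathcal E\rangle$ and set
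\[p\equiv\big(C_{g_0}\wedge(M\parallel_A U)\big)\parallel_{\{f\}}0 .\]
The idea is that $M$ silently creates any finite number of tickets $K$, each of which pays for one step. A new supply comes only from $W$, whose presence shows as $f$ in the ready set. Conjunction permits this only in accepting control states. The outermost operator blocks $f$.

\begin{theorem}\label{T:ENC}
From each recurrence formula one can compute a \CLL{} process that expresses it.
\end{theorem}
\begin{proof}
By Lemma~\ref{L:MH}, it suffices to show that $\Mod(p)$ is the class accepted by the scheme. A \emph{pool} is a $\parallel_\emptyset$-composition of copies of $0$, $K$ and $W$. Every stable process reachable from $p$ has the form
\begin{equation}\label{E:FORM}
\big(C_{g,o}\wedge(P\parallel_A U_R)\big)\parallel_{\{f\}}0\qquad\text{with $P$ a pool.}
\end{equation}

Suppose $i\RS p$. Following a simulation, label the unfolding of $i$ by consistent processes of the form \eqref{E:FORM}. By (F1) and (F2), the two conjuncts have equal ready sets. Hence the node has ready set $\dom(o)$, and $g$ is accepting iff $P$ contains $W$. Each $a$-child has control state $o(a)$. A step from a pool without $W$ lowers the number of copies of $K$ by one. So every infinite branch has infinitely many accepting nodes, and $i$ is accepted.

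Conversely, take an accepting labelling $(g_x,o_x)$ of the unfolding of $i$. For a non-accepting node $x$, let $h(x)$ be the largest number of nodes on a path of non-accepting nodes that starts at $x$. It is finite by K\"onig's lemma. We choose pools $P_x$ such that
\begin{itemize}
\item if $x$ is accepting, $P_x$ contains exactly one $W$;
\item otherwise $P_x$ contains no $W$ and at least $h(x)$ copies of $K$.
\end{itemize}
At the root, $M$ reaches such a pool by $\tau$-steps. Let $x'$ be an $a$-child of $x$. If $x$ is accepting, let $W$ perform $a$, and resolve the resulting $M$ into $W$ or into $h(x')$ tickets, as required. If $x$ is not accepting, let one ticket perform $a$ and then become $W$ if $x'$ is accepting, and $0$ if not. In the last case $h(x')<h(x)$, so enough tickets remain.

Put $e_x\equiv C_{g_x,o_x}\wedge(P_x\parallel_A U_{\I(x)})$. Both conjuncts have ready set $\I(x)$, enlarged by $f$ if $x$ is accepting. Our choices give a $\tau$-path from $C_{g_0}\wedge(M\parallel_AU)$ to $e_{\mathrm{root}}$. For each $a$-child $x'$ of $x$ they also give a path from $e_x$ to $e_{x'}$ consisting of an $a$-step followed by $\tau$-steps. Let $\mathcal W$ be the set of conjunctions on these paths. Let $\mathcal N$ be the set of processes built from $0$ and the processes $\langle X|\mathcal E\rangle$ by prefixing, $\Box$, $\vee$ and parallel composition.

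We check that each rule instance that puts a member of $\mathcal W\cup\mathcal N$ into $F$ has a premise that puts a member of $\mathcal W\cup\mathcal N$ into $F$. The set $\mathcal N$ is closed under operands, unfolding and transitions, and each $\langle X|\mathcal E\rangle$ reaches a stable process by $\tau$-steps. This covers $\mathcal N$. For $\mathcal W$ we take the rules in turn.
\begin{itemize}
\item[(F1)] The conjuncts lie in $\mathcal N$.
\item[(F2)] The stable members are the $e_x$, so the rule does not apply.
\item[(F3)] Each unstable member has a $\tau$-derivative in $\mathcal W$. Each $e_x$ has an $a$-derivative in $\mathcal W$ for every $a\in\I(x)$, and is its own $f$-derivative if $x$ is accepting.
\item[(F4)] Each member reaches some $e_x$ by $\tau$-steps.
\end{itemize}
Since $F$ is the least closed set, $\mathcal W\cup\mathcal N$ avoids $F$. Hence $e\parallel_{\{f\}}0\notin F$ for all $e\in\mathcal W$, and the pairs $(x,\,e_x\parallel_{\{f\}}0)$ form a stable ready simulation. Thus $i\RS p$.
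\end{proof}

\section{Verification games and monitors}

We now turn to the converse. Fix sentences $\varphi$ and $\psi$. By (JW), take a cover automaton $\mathcal A$ for $\varphi$ and a cover automaton $\mathcal B=(Q,q^0,\Delta,c)$ for $\neg\psi$. This section translates the existence of a countable specification between $\varphi$ and $\psi$ into a statement about games.

\begin{mydefn}[Verification game]
The positions of the verification game on a system are pairs $(s,q)$ of a state of the system and a state of $\mathcal B$. In one round, Refuter picks $T\in\Delta(q)$ with $\act(T)=\I(s)$, Verifier picks $(a,q')\in T$, and Refuter picks $s\stackrel{a}{\longrightarrow}s'$. The next position is $(s',q')$. A player who cannot move loses. Verifier wins an infinite play iff the limit superior of its colours is odd. The game \emph{from $s$} starts at $(s,q^0)$.
\end{mydefn}

\begin{lemma}\label{L:VER}
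Let $s$ be a state of any system.
\begin{enumerate}
\item[(1)] If Verifier wins from $s$, then $s$ satisfies $\psi$.
\item[(2)] If $\Mod(s)\subseteq\Mod(\psi)$, then Verifier wins from $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $s$ satisfies $\neg\psi$, Refuter wins by following a run of $\mathcal B$ on a tree bisimilar to $s$.

(2) Otherwise Refuter has a positional winning strategy. Form a system on the positions reachable under it. If the strategy picks $T$ at $(u,q)$ and answers $(a,q')\in T$ by $u'$, put $(u,q)\stackrel{a}{\longrightarrow}(u',q')$. This system is finitely branching, and the first projection is a stable ready simulation. The second projection gives a run of $\mathcal B$ on the unfolding of $(s,q^0)$. So $(s,q^0)$ belongs to $\Mod(s)$ and violates $\psi$.
\end{proof}

Next we let Verifier cut a play into finite blocks. The device is similar to the challenges of Lehtinen and Quickert (2017).

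\begin{mydefn}[Checkpoint game]
A \emph{mode} is a pair $(q,m)$, where $q\in Q$ and $m$ is a colour or $0$. The initial mode is $(q^0,0)$. The checkpoint game is played like the verification game, with modes in place of states of $\mathcal B$. Along with $(a,q')\in T$, Verifier now says whether the round is a \emph{checkpoint}. We call this combined choice an \emph{option} for $T$, with action $a$. Let $m'=\max(m,c(q'))$. At a checkpoint the option emits the \emph{priority} $m'$ and leads to the mode $(q',0)$. Otherwise it emits the priority $1$ and leads to $(q',m')$.
\end{mydefn}

Even priorities are \emph{bad}, odd priorities above $1$ are \emph{good}, and $1$ is neither. An infinite word of priorities is \emph{admissible} if its limit superior is not bad, and \emph{good} if its limit superior is good. Thus a play emits a good word iff it has infinitely many checkpoints and is won by Verifier in the verification game.

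\begin{mydefn}[Monitor]
A \emph{monitor} is a nonempty prefix-closed set $\Omega$ of finite words of priorities such that every infinite word with all its prefixes in $\Omega$ is admissible. Verifier wins a play \emph{under $\Omega$} if all finite prefixes of the emitted word lie in $\Omega$, and either Refuter gets stuck or the word is infinite and good.
\end{mydefn}

A word is \emph{$N$-bounded} if, for each bad $b$, every factor with no priority above $b$ contains $b$ at most $N$ times. The finite $N$-bounded words form a monitor $\Omega_N$.

\begin{lemma}\label{L:CHI}
For each $N$ one can compute a recurrence formula $\chi_N$ that holds in exactly those implementations from which Verifier wins under $\Omega_N$. Moreover, $\Mod(\chi_N)\subseteq\Mod(\psi)$.
\end{lemma}
\begin{proof}
Extend the modes by one counter in $\{0,\dots,N\}$ for each bad $b$, counting the occurrences of $b$ since the last larger priority. Use the extended modes as indices, with the initial one first. For an index $y$ with automaton state $q$, put
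\[\theta_y=\bigvee_{R\subseteq A}\Big(\bigwedge_{a\in R}en(a)\wedge\bigwedge_{a\in A\setminus R}dis(a)\wedge\bigwedge_{T\in\Delta(q),\ \act(T)=R}\ \bigvee_{o}\,[a_o]Z_o\Big).\]
Here $o$ ranges over the options for $T$ that push no counter above $N$, and $a_o$ is the action of $o$. If $o$ leads to the index $z$, then $Z_o$ is $X_z$ at a checkpoint and $Y_z$ otherwise. An infinite $N$-bounded word is good iff it records infinitely many checkpoints. So the evaluation game of the resulting formula is the game under $\Omega_N$. The inclusion follows from Lemma~\ref{L:VER}(1).
\end{proof}

The following lemma is the only place where countability is used. The LLTS guides Verifier, as one automaton guides another in (Colcombet and L\"oding 2008). The additional point is that the state of the guide can be recorded in the \emph{length} of a block.

\begin{lemma}\label{L:MON}
Let $p$ be a state of a countable LLTS with $\Mod(\varphi)\subseteq\Mod(p)\subseteq\Mod(\psi)$. Then there is a monitor under which Verifier wins from every member of $\Mod(\varphi)$.
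\end{lemma}
\begin{proof}
Let $S$ be the set of stable states that are refined by some implementation. Make $S$ a system whose $a$-transitions are given by $\wk{a}$. Each of its states has the same ready set, and is refined by the same implementations, in $S$ as in the LLTS. With $S_0=\{s\in S:p\wk{\epsilon}s\}$, we have $\Mod(p)=\bigcup_{s\in S_0}\Mod(s)$.

By Lemma~\ref{L:VER}(2) and (PD), Verifier has a positional strategy $\sigma$ in the verification game on $S$ that wins from all of $S_0$. Choose an injection $\ell:S\times Q\to\{1,2,\dots\}$. Add checkpoints to $\sigma$ as follows: a block that begins at the position $x$ lasts exactly $\ell(x)$ rounds, and its last round is its only checkpoint. Let $\Omega$ consist of the empty word and all words emitted by finite partial plays of this strategy from $S_0$.

We show that $\Omega$ is a monitor. Consider an infinite word with all its prefixes in $\Omega$. If it is eventually $1$, it is admissible. Otherwise it splits into blocks, the $n$th of which has the form $1\cdots1\,m_n$ with $m_n>1$. The length of this block is $\ell(x_n)$ for a unique position $x_n$. Any partial play that emits the word up to the end of block $n+1$ is at $x_n$ when block $n$ begins, and at $x_{n+1}$ when block $n$ ends. So there is a segment of play from $x_n$ to $x_{n+1}$ that follows $\sigma$ and in which the largest colour entered is $m_n$. As $\sigma$ is positional, these segments concatenate to a play of $\sigma$ from $S_0$. Hence $\limsup m_n$ is odd, and the word is good.

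Finally, let $i\in\Mod(\varphi)$. Then $i$ refines some $s\in S_0$. Verifier keeps a shadow play on $S$, starting from $s$, in which Refuter's transitions are matched through the simulation. The ready sets in the two plays agree, so she can copy her options from the shadow play. She is never stuck, the emitted word stays in $\Omega$, and every infinite play emits a good word.
\end{proof}

\section{Online selection of paths}

This section is purely combinatorial. The priorities are $1,\dots,k$, and two disjoint subsets of them are called good and bad.

A \emph{graph of width $w$} has layers $G_0,G_1,\dots$ of at most $w$ vertices each. Finitely many edges lead from each layer to the next, and each edge has a priority. Paths may start in any layer. A \emph{ray} is an infinite path, and it is admissible or good if its word of priorities is. A \emph{forest} is a set of edges containing at most one edge into each vertex. Its \emph{roots} are the vertices with no such edge. A forest is \emph{admissible} if all its rays are.

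Each graph comes with a set of \emph{legal} finite paths, which contains the paths of length $0$ and is closed under subpaths. A ray is legal if all its finite prefixes are. Throughout the section we assume:
\begin{equation}\label{E:LEGAL}
\text{every legal ray is admissible.}
\end{equation}
Subgraphs inherit the legal paths. Assumption \eqref{E:LEGAL} is preserved if the paths of an admissible forest are also declared legal. Indeed, a ray with all its prefixes in the union of two prefix-closed sets has all of them in one of the two.

A construction is \emph{online} if its output on layers $\leq t$ depends only on its input on layers $\leq t$. We allow it to be run on an interval of layers, all other layers being regarded as empty. Our aim is to choose online an admissible forest that has a good ray whenever the graph has a legal good ray.

\subsection{Spanning forests and overlays}

For a set $I$ of vertices, let $\Reach(I)$ be the set of endpoints of legal paths that start in $I$.

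\begin{lemma}\label{L:SPAN}
From $G$ and $I$ one can construct online an admissible forest $\Span(I)$ on the vertex set $\Reach(I)$ whose roots are the members of $I$.
\end{lemma}
\begin{proof}
Let $\pi$ be a finite path and $b$ a bad priority. Consider the longest suffix of $\pi$ with no priority above $b$. Let $t_0$ be the layer where it starts, and let $t_1<\dots<t_r$ be the layers where its $b$-edges end. Put
\[\sigma_b(\pi)=(t_0,t_1,\dots,t_r,\infty,\infty,\dots).\]
Let $\sigma(\pi)$ list these sequences by decreasing $b$, and let $\sigma_{\geq b}(\pi)$ be the part of the list for priorities $\geq b$. Sequences and lists are ordered lexicographically. For each $v\in\Reach(I)$ choose, by a fixed rule, a legal path $\pi_v$ from $I$ to $v$ with greatest $\sigma$. If $v\notin I$, put the last edge of $\pi_v$ into the forest.

Let $u\to v$ be a forest edge of priority $j\leq b$, and let $\pi'$ be $\pi_v$ without this edge. Then
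\[\sigma_{\geq b}(\pi_v)\leq\sigma_{\geq b}(\pi')\leq\sigma_{\geq b}(\pi_u),\]
and the first inequality is strict if $j=b$.

Suppose that a ray $v_0,v_1,\dots$ of the forest has a bad limit superior $b_0$. Then $\sigma_{\geq b_0}(\pi_{v_n})$ is eventually non-increasing and decreases infinitely often. Take the largest bad $b$ for which $\sigma_b(\pi_{v_n})$ is not eventually constant. Then $b\geq b_0$, and $\sigma_b(\pi_{v_n})$ is eventually non-increasing. By induction on $r$, its $r$th entry eventually has a constant value $t_r$. No $t_r$ is $\infty$, since $\sigma_b(\pi_{v_n})$ would then be eventually constant.

Thus for every $r$ there is a legal path from layer $t_0$ to layer $t_r$ that has no priority above $b$ and has $b$-edges ending in layers $t_1,\dots,t_r$. K\"onig's lemma gives a legal ray with limit superior $b$. This contradicts \eqref{E:LEGAL}.
\end{proof}

Mixing the edges of two admissible forests can create an inadmissible ray. The next lemma gives a safe way to mix them.

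\begin{lemma}\label{L:OVER}
From forests $D$ and $E$ in a graph of width $w$ one can construct online a forest $D\lhd E\subseteq D\cup E$ all of whose roots are roots of $D$. If $D$ and $E$ are admissible, then $D\lhd E$ is admissible and contains a tail of every ray of $E$.
\end{lemma}
\begin{proof}
We proceed in two steps.

\medskip\noindent\textbf{Step 1.} We give a construction that works if all paths of $D$ are $n$-bounded for some $n$.

Consider vectors over $\mathbb N\cup\{-\infty\}$ with coordinates $k,\dots,1,0$, ordered lexicographically from coordinate $k$ downwards. This is a well-order. Define $x\oplus j$ and $x\ominus j$ as follows. Both keep the coordinates above $j$. Both add $1$ to coordinate $j$ if $j$ is bad, where $-\infty+1=-\infty$, and keep it otherwise. The coordinates below $j$ become $0$ in $x\oplus j$ and $-\infty$ in $x\ominus j$.

Put $d(v)=0$ at the roots of $D$, and $d(v)=d(u)\oplus j$ if $u\to v$ is a $D$-edge of priority $j$. By boundedness, $d$ takes finitely many values. We define the output together with vectors $e(v)$.
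\begin{itemize}
\item If $v$ has an $E$-edge $u\to v$ of priority $j$ and $e(u)\ominus j<d(v)$, choose this edge and put $e(v)=e(u)\ominus j$.
\item Otherwise $v$ \emph{defaults}: it receives its $D$-edge, if there is one, and $e(v)=d(v)$.
\end{itemize}
In both cases $e(v)\leq d(v)$. Also $e(v)\leq e(u)\ominus j$ for each $E$-edge $u\to v$ of priority $j$.

Take a ray of $E$. Its limit superior $j$ is not bad. Eventually it has no priority above $j$, so the part of $e$ above coordinate $j$ is non-increasing along it, and hence eventually constant. Consider a later $j$-edge $u\to v$. The vector $e(u)\ominus j$ is at most $0$ in coordinate $j$ and is $-\infty$ in all lower coordinates, of which there is at least one. If $v$ defaulted, $d(v)=e(v)$ would agree with this vector above $j$. It would then exceed this vector, contrary to the rule. So $v$ does not default. Later edges of the ray keep the coordinates below $j$ at $-\infty$, and the same argument applies to each of them. Thus the output contains a tail of the ray.

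Now take a ray of the output. If finitely many of its vertices default, it has a tail in $E$ and is admissible. Suppose that infinitely many default and that the limit superior $b$ is bad. Start at a defaulting vertex after which no priority exceeds $b$. From there on, the part $e_{\geq b}$ of $e$ in coordinates $\geq b$ has finite entries. It never decreases, and it increases at each $b$-edge. This is immediate at vertices that do not default. At the others it follows from $e(v)=d(u)\oplus j$ and $d(u)\geq e(u)$. So $d$ takes infinitely many values at the defaulting vertices, a contradiction.

\medskip\noindent\textbf{Step 2.} We remove the assumption of boundedness.

Consider the game in which Player~1 presents $D$ and $E$ layer by layer, with vertex names in $\{1,\dots,w\}$. After each layer, Player~2 chooses the output edges into it, subject to the conditions in the first sentence of the lemma. Player~2 wins if the implication in the second sentence holds. This condition is MSO-definable. By (BL), it suffices to refute every finite-state strategy of Player~1.

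Suppose that such a strategy, with $h$ states, is winning. Then $D$ and $E$ are admissible in all its plays. Assume that some path of $D$ has more than $hw$ edges of a bad priority $b$ and no larger priority. Two of these edges end at the same vertex name with the strategy in the same state. By repeating the moves between them forever, Player~2 makes $D$ inadmissible, which is impossible. So the paths of $D$ are $hw$-bounded in all plays, and the construction of Step~1 defeats the strategy. Hence Player~2 has a winning strategy, which is the required online construction.
\end{proof}

\subsection{The selection theorem}

The proof below repeatedly splits a graph into two parts. A legal ray might cross between the parts infinitely often and so be missed in both. To prevent this, we first replace such rays by the rays of a forest $E$, and then close one part under $E$-edges. A ray of $E$ either avoids this part or stays in it from some point on.

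\begin{theorem}[Selection]\label{T:SEL}
For all $k$ and $w$ there is an online construction that assigns to each graph $G$ of width $w$ satisfying \eqref{E:LEGAL} an admissible forest $\Sel(G)$. If $G$ has a legal good ray, then $\Sel(G)$ has a good ray.
\end{theorem}
\begin{proof}
We use induction on $k+w$. If $k=0$ or $w=0$, there are no edges. Let $G^-$ be $G$ without its $k$-edges. If $k$ is not good, every good ray has a tail in $G^-$, and $\Sel(G^-)$ serves. So assume that $k$ is good.

\medskip\noindent\textbf{Step 1.} Suppose that we are also given, online, an admissible forest $D$ all of whose roots lie in the first layer.

Put $E=D\lhd\Sel(G^-)$. This forest is admissible and its roots lie in the first layer. It has a good ray if $G$ has a legal good ray with finitely many $k$-edges.

We work in \emph{stages}, the first of which begins in the first layer. For a stage that begins in layer $s$, define:
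\begin{itemize}
\item $I$, the set of vertices in layers $>s$ that are targets of $k$-edges;
\item $R=\Reach(I)$;
\item $Y$, the set of vertices reached from $R$ by zero or more $E$-edges.
\end{itemize}
The stage ends, and the next begins, in the first layer $s'>s$ with $G_{s'}\subseteq Y$. We put $s'=\infty$ if there is no such layer.

Let $D_Y$ consist of $\Span(I)$ and the $E$-edges into $Y\setminus R$. This is a forest on $Y$ with its roots in $I$. None of its edges leads from $Y\setminus R$ to $R$, so each of its rays has a tail in $\Span(I)$ or in $E$. Hence it is admissible. Let $H$ be the subgraph induced by $Y$ on the layers strictly between $s$ and $s'$, with the paths of $E$ added to the legal paths. It has width $w-1$, so $\Sel(H)$ is defined. The output in this stage is as follows.
\begin{itemize}
\item[(a)] A vertex of $H$ receives its edge in $D_Y\lhd\Sel(H)$. If it has none, it lies in $I$ and receives a $k$-edge.
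\item[(b)] A vertex outside $Y$, in a layer strictly between $s$ and $s'$, receives its $E$-edge.
\item[(c)] A vertex of layer $s'$ receives its $D_Y$-edge or, if it has none, a $k$-edge.
\end{itemize}
Within the stage, no output edge leaves $Y$, and only $k$-edges enter $Y$. Layer $s$ is disjoint from $Y$. So every output path from layer $s$ to layer $s'$ contains a $k$-edge.

\smallskip\noindent Case 1. There are infinitely many stages.

Every ray of the output has infinitely many $k$-edges and is therefore good. Every vertex beyond the first layer has received an edge. So if $G$ has a ray, the output has one by K\"onig's lemma.

\smallskip\noindent Case 2. Some stage never ends.

A ray of the output has a tail outside $Y$ or a tail inside $Y$. In the first case it has a tail in $E$. In the second it has infinitely many $k$-edges or a tail in $D_Y\lhd\Sel(H)$. Thus the output is admissible.

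Let $\pi$ be a legal good ray of $G$. If $\pi$ has infinitely many $k$-edges, it meets $I$, so a tail of it lies in $R$ and is a legal good ray of $H$. Otherwise $E$ has a good ray. If that ray avoids $Y$, a tail of it lies in the output by (b), and we are done. If it meets $Y$, a tail of it is a legal good ray of $H$. Finally, when $H$ has a legal good ray, $\Sel(H)$ has a good ray, and a tail of it lies in the output by (a) and Lemma~\ref{L:OVER}.

\medskip\noindent\textbf{Step 2.} We treat an arbitrary $G$.

We work in \emph{phases}, the first of which begins in layer $0$. For a phase that begins in layer $s$, put $C=\Reach(G_s)$. The next phase begins in the first layer $s'>s$ that is disjoint from $C$, if there is one. The following definitions refer to the layers $t$ with $s\leq t<s'$.

The subgraph induced by the complement of $C$ has width $w-1$. Let $E$ be the result of applying $\Sel$ to it. Put $R=\Reach(C)$, and let $Y$ be the set of vertices reached from $R$ by zero or more $E$-edges. Thus $C\subseteq R\subseteq Y$. Define a forest $D$ on $Y$ by giving
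\begin{itemize}
\item the vertices of $C$ their edges in $\Span(G_s)$;
\item the vertices of $R\setminus C$ their edges in $\Span(C)$;
\item the vertices of $Y\setminus R$ their edges in $E$.
\end{itemize}
A path of $D$ visits these three parts in the order listed. So each of its rays has a tail in one of three admissible forests, and $D$ is admissible. Its roots lie in layer $s$.

Let $H$ be the subgraph induced by $Y$, with the paths of $E$ added to the legal paths. On $Y$, output the result of Step~1 for $H$ and $D$. Give each vertex outside $Y$ its $E$-edge, if it has one. No output edge connects two phases, or connects $Y$ with its complement. So the output is admissible.

Let $\pi$ be a legal good ray of $G$. A phase that begins in a layer visited by $\pi$ never ends, so there is a last phase. We argue in that phase. If $\pi$ meets $C$, a tail of it lies in $R$ and is a legal good ray of $H$. Otherwise $E$ has a good ray. That ray either avoids $Y$ and lies in the output, or has a tail that is a legal good ray of $H$. When $H$ has a legal good ray, Step~1 supplies a good ray in the output.
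\end{proof}

\section{Boundedness of monitors}

We return to the setting of Section~4 and show that any monitor can be replaced by some $\Omega_N$. To do so we use a finite game that mentions neither the monitor nor $N$. Obtaining a bound from a finite-state strategy for a qualitative condition is an idea of Boja\'nczyk (2015). Games in which one player builds a tree while the other follows several automaton runs along a branch appear in (Skrzypczak and Walukiewicz 2016) and (Niwi\'nski \emph{et al.}\ 2026).

\begin{mydefn}[The game $\Gamma$]
The players are Builder and Tracker. A position is a pair $(r,Z)$, where $r$ is a state of $\mathcal A$ and $Z$ is a set of modes. At the start, $r$ is the initial state and $Z$ contains just the initial mode. In one round, Builder chooses:
\begin{enumerate}
\item[(1)] a set $J$ of \emph{children}, each with a label $(a_j,r_j)$, such that the set $U$ of these labels belongs to $\Delta_{\mathcal A}(r)$;
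\item[(2)] for each $z=(q,m)\in Z$, a set $T_z\in\Delta(q)$ with $\act(T_z)=\act(U)$;
\item[(3)] for each $z\in Z$ and each option $o$ for $T_z$, a child $j(z,o)$ whose action is that of $o$.
\end{enumerate}
We require $J\subseteq\{1,\dots,n_0\}$, where $n_0$ is the number of possible labels plus the number of possible pairs $(z,o)$.

Tracker then chooses $j\in J$. Each pair $(z,o)$ with $j(z,o)=j$ is an \emph{available edge}, which leads from $z$ to the mode produced by $o$ and has the priority emitted by $o$. Tracker \emph{keeps} a set of available edges with distinct targets. The next position is $(r_j,Z')$, where $Z'$ is the set of these targets.

A player who cannot move loses. In an infinite play, the kept edges form a forest whose only root is the initial vertex. Tracker wins the play iff
\begin{itemize}
\item[(W1)] this forest is admissible, and
\item[(W2)] if the colours of the states $r$ have an even limit superior, the forest has a good ray.
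\end{itemize}
\end{mydefn}

The game is finite and its winning condition is MSO-definable, so (BL) applies.

\begin{lemma}\label{L:TRACK}
If there is a monitor under which Verifier wins from every member of $\Mod(\varphi)$, then Tracker wins $\Gamma$.
\end{lemma}
\begin{proof}
Let $\Omega$ be such a monitor. We first fix how Tracker keeps edges, leaving her choice of children open.

During a play she builds a graph $G$ whose layers are the sets $Z$. The new layer consists of the targets of those available edges that complete a path from the initial vertex whose word lies in $\Omega$. All available edges into these targets belong to $G$. A path is legal if it is a suffix of a path from the initial vertex whose word lies in $\Omega$.

Legal paths are closed under subpaths and are known online. They also satisfy \eqref{E:LEGAL}. Indeed, only finitely many paths lead from the initial vertex to the start of a legal ray, so one of them works for all prefixes of the ray, and $\Omega$ is a monitor.

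Tracker keeps the edges of $\Span(G_0)\lhd\Sel(G)$. This gives every vertex of the new layer exactly one edge. By Lemmas~\ref{L:SPAN} and~\ref{L:OVER} and Theorem~\ref{T:SEL}, (W1) holds in every infinite play, and the kept forest has a good ray whenever $G$ has a legal good ray.

Suppose that Builder has a winning strategy. Play it against this way of keeping edges and against all choices of children. The partial plays form a finitely branching tree, in which the step to the child $j$ has the action $a_j$. Builder is never stuck, and each infinite branch violates (W2). Hence the states $r$ form a run of $\mathcal A$, and the root belongs to $\Mod(\varphi)$. Moreover, on no infinite branch does $G$ have a legal good ray.

Now let Verifier follow her winning strategy under $\Omega$ on this tree. At a node whose set $Z$ contains the current mode $z$, let Refuter pick $T_z$ and answer the option $o$ by the child $j(z,o)$. The emitted word stays in $\Omega$. So, by induction, the play traces a legal path from the initial vertex, and the current mode always belongs to $Z$. Thus Refuter is never stuck. Since Verifier wins, the play is infinite and its word is good. It therefore traces a legal good ray along a branch, a contradiction. By (BL), Tracker wins.
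\end{proof}

\begin{lemma}\label{L:BOUND}
If Tracker wins $\Gamma$, one can compute $N$ such that Verifier wins under $\Omega_N$ from every member of $\Mod(\varphi)$.
\end{lemma}
\begin{proof}
Take a finite-state winning strategy of Tracker whose state includes the position. Let $N$ be its number of states times the number of modes. All paths of kept edges are $N$-bounded. Otherwise some pair of a strategy state and a mode would repeat along such a path, with a bad largest priority in between. Builder could then repeat the intervening moves forever and falsify (W1).

Let $i\in\Mod(\varphi)$. The game under $\Omega_N$ is invariant under bisimulation. So we may replace $i$ by the root of a tree that carries a run of $\mathcal A$. Suppose that Verifier does not win. With the counters added to its positions the game is a parity game, so Refuter has a winning strategy $\rho$.

We describe a way for Builder to play against Tracker's strategy. At the position $(r,Z)$ he holds a node $x$ labelled $r$. For each $z\in Z$ he also holds a partial play of $\rho$ that ends at $(x,z)$ and whose options are those on the kept path to $z$. The word of this play lies in $\Omega_N$ and $\rho$ is winning, so $\rho$ supplies a set $T_z$. For each option $o$ it also supplies a child of $x$, which Builder takes as $j(z,o)$. (If $o$ leads out of $\Omega_N$, any child with the right action will do.) He completes $J$ by adding one child of $x$ for each pair of an action and a label that occurs among the children of $x$. When Tracker has moved, he passes to the chosen child and extends the partial plays along the kept edges.

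Builder is never stuck and Tracker wins, so the play is infinite. It follows a branch of a run of $\mathcal A$. By (W2), the kept forest has a good ray, which extends back to the initial vertex. This ray is a play of $\rho$ whose word is $N$-bounded and good. So $\rho$ is not winning, a contradiction.
\end{proof}

Together, the two lemmas give the result of this section.

\begin{theorem}\label{T:MON}
The following are equivalent: Verifier wins from all members of $\Mod(\varphi)$ under one monitor; she does so under some $\Omega_N$; Tracker wins $\Gamma$.\qed
\end{theorem}

\section{Expressive power of \CLL}

All the ingredients of the main theorem are now available.

\begin{theorem}[Expressive power]\label{T:MAIN}
For any sentences $\varphi$ and $\psi$ of the modal $\mu$-calculus over $A$, the following are equivalent.
\begin{enumerate}
\item[(1)] $\Mod(\varphi)\subseteq\Mod(p)\subseteq\Mod(\psi)$ for some \CLL{} process $p$.
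\item[(2)] $\Mod(\varphi)\subseteq\Mod(p)\subseteq\Mod(\psi)$ for some state $p$ of a countable LLTS.
\item[(3)] $\Mod(\varphi)\subseteq\Mod(\chi)\subseteq\Mod(\psi)$ for some recurrence formula $\chi$.
\end{enumerate}
It is decidable whether these conditions hold. If they do, a process as in (1) and a formula as in (3) can be computed.
\end{theorem}
\begin{proof}
Item (3) implies (1) by Theorem~\ref{T:ENC}. Item (1) implies (2), since a process reaches only countably many others. If (2) holds, Tracker wins $\Gamma$ by Lemmas~\ref{L:MON} and~\ref{L:TRACK}. If Tracker wins $\Gamma$, then (3) holds with $\chi=\chi_N$ by Lemmas~\ref{L:BOUND} and~\ref{L:CHI}. So all three conditions are equivalent to Tracker's winning $\Gamma$, which is decidable by (BL). The constructions of $N$, $\chi_N$ and $p$ are effective.
\end{proof}

Taking $\varphi=\psi$ answers the question of the introduction.

\begin{corollary}
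A sentence is expressed by a \CLL{} process iff it is equivalent, over implementations, to a recurrence formula. Consider any language with an LLTS semantics in which each process reaches countably many states, for instance an extension of \CLL{} by hiding, renaming or countable systems of equations. Every sentence expressed in that language is already expressed in \CLL.\qed
\end{corollary}

The processes obtained are ordinary terms and the preorder is unchanged. So the precongruence theorem of Zhang \emph{et al.}\ (2015) applies as it stands to specifications that contain them.

\begin{rmk}
Closure under refinement does not suffice for expressibility. Let $A=\{a,b\}$. The sentence $\mu X.\nu Y.([a]X\wedge[b]Y)$ says that no run contains infinitely many $a$, and this property is preserved by refinement. The pumping argument of Rabin (1970) shows that no B\"uchi scheme defines it. Suppose that one with $n$ control states does. Consider the model with states $n,\dots,0$, a $b$-loop at each state, and an $a$-step from $j$ to $j-1$ for $j>0$. In an accepting labelling of the unfolding of $n$, follow $b$-steps to an accepting node, take an $a$-step, and repeat. Two of the $n+1$ accepting nodes found in this way have the same control state. Iterating the part of the tree between them gives an accepted implementation that has a run with infinitely many $a$. By Theorem~\ref{T:MAIN} and Lemma~\ref{L:MH}, no countable LLTS expresses the sentence.
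\end{rmk}

The proof also yields a statement that does not mention processes.

\begin{theorem}
Let $L\subseteq L'$ be regular languages of infinite $\Sigma$-labelled binary trees. If a nondeterministic B\"uchi tree automaton with countably many states accepts a language between $L$ and $L'$, then so does one with finitely many states.
\end{theorem}
\begin{proof}
Pair each state of the countable automaton with a natural number that must decrease at every step from a non-accepting state. By K\"onig's lemma this preserves the language, and now all runs are accepting.

Put $A=\Sigma\times\{0,1\}$. Regard a tree as an implementation in which a node labelled $e$ has one $(e,0)$-child and one $(e,1)$-child. Take for $\mathcal A$ and $\mathcal B$ nondeterministic parity tree automata for $L$ and for the complement of $L'$. Read a transition $(q,e,q_0,q_1)$ as the member $\{((e,0),q_0),((e,1),q_1)\}$ of $\Delta(q)$.

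Let $S$ be the system whose states are those transitions of the countable automaton that occur in some run. It has an $(e,d)$-step from $(g,e,g_0,g_1)$ to each such transition that leaves $g_d$. Let $S_0$ consist of those that leave an initial state. A tree is accepted iff it refines a member of $S_0$.

We now repeat Sections 4 and 6 with labelled binary trees as the only implementations, and with Builder restricted to one child per action. Three places involve the shape of the implementations.
\begin{itemize}
\item In Lemma~\ref{L:VER}(2), the system built from Refuter's strategy unfolds to a labelled binary tree, by the form of the transitions of $\mathcal B$.
\item In Lemma~\ref{L:TRACK}, the tree built from Builder's strategy is a labelled binary tree, by the restriction on Builder and the form of the transitions of $\mathcal A$.
\item In Lemma~\ref{L:BOUND}, a tree in $L$ itself carries a run of $\mathcal A$, and Builder needs only the two children of the current node.
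\end{itemize}
So for some $N$ the trees satisfying $\chi_N$ form a language between $L$ and $L'$. On such trees, the scheme given by Lemma~\ref{L:MH} is a finite B\"uchi tree automaton.
\end{proof}

\section{Conclusions and future work}

The $\mu$-calculus properties that can serve as specifications over countable Logic LTSs are exactly the recurrence properties, and \CLL{} expresses all of them. Liveness at this level needs no new operator and no change to ready simulation. Beyond this level new operators do not help as long as state spaces stay countable, so the model or the preorder has to change.

Several questions remain. We have not determined the complexity of the decision problem or the least size of an expressing process. Our results compare languages by the sentences that they express, and they do not say that hiding is definable as a context of \CLL. Finally, it would be useful to extend the theorem to specification theories with required transitions, such as disjunctive modal transition systems, and to LLTSs with parity fairness conditions.

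\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Apt, K.R. and Olderog, E.-R. (1983) Proof rules and transformations dealing with fairness. \emph{Science of Computer Programming} \textbf{3}, 65--100.

Boja\'nczyk, M. (2015) Star height via games. In \emph{LICS 2015}. arXiv:1708.03603.

Boudol, G. and Larsen, K.G. (1992) Graphical versus logical specifications. \emph{Theoretical Computer Science} \textbf{106}, 3--20.

B\"uchi, J.R. and Landweber, L.H. (1969) Solving sequential conditions by finite-state strategies. \emph{Transactions of the American Mathematical Society} \textbf{138}, 295--311.

Cleaveland, R. and L\"uttgen, G. (2000) A semantic theory for heterogeneous system design. In \emph{FSTTCS 2000, LNCS} \textbf{1974}, 312--324.

Colcombet, T. and L\"oding, C. (2008) The non-deterministic Mostowski hierarchy and distance-parity automata. In \emph{ICALP 2008, LNCS} \textbf{5126}, 398--409.

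Emerson, E.A. and Jutla, C.S. (1991) Tree automata, mu-calculus and determinacy. In \emph{FOCS 1991}, 368--377.

Hummel, S., Michalewski, H. and Niwi\'nski, D. (2009) On the Borel inseparability of game tree languages. In \emph{STACS 2009}. arXiv:0902.1732.

Janin, D. and Walukiewicz, I. (1995) Automata for the modal $\mu$-calculus and related results. In \emph{MFCS 1995, LNCS} \textbf{969}, 552--562.

Lehtinen, K. and Quickert, S. (2017) $\Sigma^\mu_2$ is decidable for $\Pi^\mu_2$. In \emph{CiE 2017}.

L\"uttgen, G. and Vogler, W. (2007) Conjunction on processes: full abstraction via ready-tree semantics. \emph{Theoretical Computer Science} \textbf{373}, 19--40.

L\"uttgen, G. and Vogler, W. (2010) Ready simulation for concurrency: it's logical! \emph{Information and Computation} \textbf{208}, 845--867.

L\"uttgen, G. and Vogler, W. (2011) Safe reasoning with Logic LTS. \emph{Theoretical Computer Science} \textbf{412}, 3337--3357.

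Miyano, S. and Hayashi, T. (1984) Alternating finite automata on $\omega$-words. \emph{Theoretical Computer Science} \textbf{32}, 321--330.

Niwi\'nski, D., Parys, P. and Skrzypczak, M. (2026) A dichotomy theorem for ordinal ranks in MSO. \emph{Logical Methods in Computer Science} \textbf{22} (3). arXiv:2501.05385.

Rabin, M.O. (1970) Weakly definable relations and special automata. In \emph{Mathematical Logic and Foundations of Set Theory}, 1--23. North-Holland.

Skrzypczak, M. and Walukiewicz, I. (2016) Deciding the topological complexity of B\"uchi languages. In \emph{ICALP 2016}.

Zhang, Y., Zhu, Z. and Zhang, J. (2014) Greatest solutions of equations in \CLL{} and its application. arXiv:1411.0756.

Zhang, Y., Zhu, Z. and Zhang, J. (2015) On recursive operations over logic LTS. \emph{Mathematical Structures in Computer Science} \textbf{25} (6), 1382--1431. arXiv:1301.3350.

Zhu, Z., Zhang, Y. and Zhang, J. (2013) Merging process algebra and action-based computation tree logic. arXiv:1212.6813.

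Zielonka, W. (1998) Infinite games on finitely coloured graphs with applications to automata on infinite trees. \emph{Theoretical Computer Science} \textbf{200}, 135--183.
\endgroup

\end{document}
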